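# An elementary proof of the Kupavskii–Noskov bound in the Duke–Erdős forbidden sunflower problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sunflower with $s$ petals is a collection of $s$ sets in which every two have the same intersection, called the core. Duke and Erdős asked how large a family of $k$-subsets of $[n]$ can be if it has no sunflower with $s$ petals and core of size $t-1$. Kupavskii and Noskov gave an asymptotically tight answer for $k\ge 2t+1$, $n\ge \mathrm{poly}(s,t)\,k$ and $n\ge n_0(s,t)$. Their proof combines the spread lemma, global hypercontractivity and the Delta-system method. We give a short, self-contained proof that needs none of these three tools. It also improves the polynomial factor, the error term and the threshold $n_0(s,t)$.

## 1. Introduction

We write $[n]=\{1,\dots,n\}$, and $\binom Xk$ stands for the family of $k$-element subsets of $X$. Distinct sets $F_1,\dots,F_s$ form a *sunflower with $s$ petals and core $C$* if $F_i\cap F_l=C$ whenever $i\ne l$. Let $\phi(s,t)$ be the largest size of a family of $t$-element sets containing no sunflower with $s$ petals. Erdős and Rado [ER60] proved that this number is finite. Duke and Erdős [DE77] proposed to prescribe the size of the core.

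**Problem 1 (Duke and Erdős).** How large can $\mathcal F\subset\binom{[n]}k$ be if it contains no sunflower with $s$ petals and core of size $t-1$?

We call such families *$(s,t)$-free*. The case $s=2$ is the forbidden intersection problem of Erdős and Sós, and the case $t=1$ is the subject of the Erdős Matching Conjecture.

Frankl and Füredi [FF87] showed that the answer is $(\phi(s,t)+o(1))\binom n{k-t}$ when $s$, $t$ and $k\ge 2t+1$ are fixed and $n\to\infty$. Bradač, Bucić and Sudakov [BBS23] found the order of magnitude when $s$ may grow with $n$. Stability and exact results for fixed $k$ appear in [KN25]. Kupavskii and Noskov were able to let $k$ grow linearly with $n$.

**Theorem 1 ([KN24, Theorem 4]).** *Let $s,t\ge2$, $k\ge 2t+1$, $n\ge n_0(s,t)$ and*
$$n\ge 2^{11}sk\cdot\min\{\log_2k+2^{22}s^9t^{11},\ 2^{379}s^{42}t^{82}+2^{23000}\}.$$
*Then every $(s,t)$-free family $\mathcal F\subset\binom{[n]}k$ satisfies*
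$$|\mathcal F|\le\left(1+\sqrt[3]{\frac{2^{54}s^{15}t^{18}}{n/k}}\right)\phi(s,t)\binom{n-t}{k-t}.$$
*For $k\ge5t$, one can take $n_0(s,t)=s^{O(t)}g_0(t)$ for some function $g_0$.*

The proof in [KN24] distinguishes four ranges of $k$. It relies on the spread lemma [ALWZ21], on hypercontractivity and sharp thresholds for global functions [KLLM21, KLM23], on the main theorem of [BBS23], and on the Delta-system lemma of [FF87]. Our proof has two ranges and uses no outside result. Let us describe both, together with the ideas that we borrow.

For large $k$, we keep the plan of [KN24], which builds on the spread approximations of Kupavskii and Zakharov [KZ24]. One approximates $\mathcal F$ by a family of small sets and then simplifies that family. The hard step is to find disjoint members in $s$ pseudorandom families with no loss depending on $k$. This step was previously done by Boolean analysis [KL21, KLLM21, KN24].

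We do it by one round of the fragment argument of [ALWZ21, FKNP21, PP24]. The new observation is that, inside any fixed set, the members that have no small fragment form an $m$-intersecting family. A dimension count then bounds their number. As a result, the only pseudorandomness needed for this step is a bound on degrees.

For small $k$, we use the count of Frankl and Füredi [FF87], which assigns a $t$-element center to almost every member of $\mathcal F$. We find the centers with a closure operator of the kind used in [BBS23], together with a lemma of Frankl and Katona [FK79] that was also used in [FF85, BBS23]. The new point is that the closures of sets of size at most $2t$ already produce a center. This keeps the error polynomial in $k$, of degree $O(t)$, so that the two ranges overlap.

Section 2 fixes the notation and Section 3 states the result. Section 4 contains the tools. In Section 5 we reduce the result to two theorems, which are proved in Sections 6 and 7.

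## 2. Notation

Throughout, $s,t\ge 2$. For a set $X$ and families $\mathcal F,\mathcal S$, put
$$\mathcal F(X)=\{F\setminus X: X\subset F\in\mathcal F\},\qquad \mathcal F[\mathcal S]=\{F\in\mathcal F: S\subset F\text{ for some }S\in\mathcal S\},$$
and write $\mathcal F(x)$ for $\mathcal F(\{x\})$.

For $\mathcal G\subset\binom{[n]}j$, let $\mu(\mathcal G)=|\mathcal G|/\binom nj$. The ground set is always $[n]$, so that $\mu(\mathcal G(X))=|\mathcal G(X)|/\binom n{j-|X|}$. A *$q$-random set* contains each element of $[n]$ independently with probability $q$.

We say that sets $X_1,\dots,X_s$, not necessarily distinct, *have core $C$* if $X_i\cap X_l=C$ for all $i\ne l$. Thus $s$ copies of $X$ have core $X$. If all the $X_i$ are larger than $C$, then they are distinct and form a sunflower.

For $1\le j\le k<n$ and $0\le h\le n$, we have
$$\binom n{j-1}\le\frac k{n-k}\binom nj,\tag{1}$$
$$\binom{n-h}j\ge\Big(1-\frac{hk}n\Big)\binom nj.\tag{2}$$
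The second inequality is the union bound for a random $j$-set to meet a fixed $h$-set.

## 3. Main result

**Theorem 2.** *Let $s,t\ge2$, $k\ge 2t+1$, $n\ge2^{24}s^8t^9k$ and $n\ge(2^ts)^{100t}$. Then every $(s,t)$-free family $\mathcal F\subset\binom{[n]}k$ satisfies*
$$|\mathcal F|\le\Big(1+2^{17}s^5t^6\,(k/n)^{2/3}\Big)\phi(s,t)\binom{n-t}{k-t}.$$

This contains Theorem 1. Indeed, the hypothesis of Theorem 1 implies $n\ge 2^{33}s^{10}t^{11}k$, and its error term equals $2^{18}s^5t^6(k/n)^{1/3}$. Moreover, our threshold $n_0(s,t)=s^{100t}2^{100t^2}$ has the required form for all $k\ge2t+1$. In [KN24] the threshold is doubly exponential in $t$.

The main term is best possible by an example from [FF87]. Take a family $\mathcal T$ of $\phi(s,t)$ sets of size $t$ with no sunflower with $s$ petals. The $k$-sets whose intersection with $\bigcup_{T\in\mathcal T}T$ belongs to $\mathcal T$ form an $(s,t)$-free family of size at least $\phi(s,t)\binom{n-t\phi(s,t)}{k-t}$.

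## 4. Preliminaries

### 4.1. Kernels

Let $\mathcal A$ be a family of sets of size at most $a$. Call $X$ a *kernel* of $\mathcal A$ if, for every set $U$ with $|U|\le sa$, there is $A\in\mathcal A$ such that $X\subset A$ and $A\setminus X$ is disjoint from $U$. Every member of $\mathcal A$ is a kernel, and every kernel lies in a member.

If $X$ is not a kernel, then some set of size at most $sa$, disjoint from $X$, meets every member of $\mathcal A$ that contains $X$. We fix one such set and denote it by $J(X)$.

**Observation 3.**

1. *If kernels $X_1,\dots,X_s$ have core $C$, then some $A_1,\dots,A_s\in\mathcal A$ have core $C$.*
2. *If a kernel $K$ contains a non-kernel $X$, then $K$ meets $J(X)$.*

*Proof.* For the first part, replace the sets $X_i$ one at a time by members $A_i\supset X_i$. Choose $A_i$ so that $A_i\setminus X_i$ avoids the union of the current $s$ sets, which has size at most $sa$. No pairwise intersection changes.

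For the second part, take a member $A\supset K$ such that $A\setminus K$ avoids $J(X)$. Since $A$ meets $J(X)$, so does $K$. ∎

### 4.2. The Frankl–Katona lemma

We include the short proof of the following known result.

**Lemma 4 ([FK79]).** *Let $A_1,\dots,A_d$ be subsets of a finite set $V$, not necessarily distinct. If $\big|\bigcap_{i\in I}A_i\big|\ne|I|-1$ for every non-empty $I\subset[d]$, then $d\le|V|$.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. By the hypothesis, no $A_i$ is empty. Let $\deg v$ be the number of indices $i$ with $v\in A_i$.

Fix $i$ and $v\in A_i$. Consider the $\deg v-1$ sets $(A_l\cap A_i)\setminus\{v\}$, where $l\neq i$ and $v\in A_l$. They are subsets of $A_i\setminus\{v\}$ and again satisfy the hypothesis. By induction, $\deg v\le|A_i|$. Therefore
$$d=\sum_{i=1}^d\sum_{v\in A_i}\frac1{|A_i|}\le\sum_{i=1}^d\sum_{v\in A_i}\frac1{\deg v}\le|V|.\qquad∎$$

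### 4.3. Fragments and matchings

The next lemma takes the place of both the spread lemma and hypercontractivity.

**Lemma 5.** *Let $m\ge1$ and $j\le k<n$ be integers, and let $q\in(0,1)$ satisfy $k/(n-k)\le q/2$. Let $G$ be a uniformly random member of a non-empty family $\mathcal G\subset\binom{[n]}j$, and let $W$ be an independent $q$-random set. Then, with probability at least $1-2^{1-m}/\mu(\mathcal G)$, there is $G'\in\mathcal G$ such that*
$$G'\subset G\cup W\quad\text{and}\quad|G'\cap G|<m.$$

*Proof.* If $j<m$, take $G'=G$. So assume $j\ge m$. For $Z\subset[n]$, let $\mathcal B_Z$ consist of those members of $\mathcal G\cap\binom Zj$ that share at least $m$ elements with every member of $\mathcal G\cap\binom Zj$. The required $G'$ fails to exist exactly when $G\in\mathcal B_{G\cup W}$.

Any two members of $\mathcal B_Z$ share at least $m$ elements. This gives
$$|\mathcal B_Z|\le\sum_{i=0}^{j-m}\binom{|Z|}i\tag{3}$$
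by the standard polynomial argument [FW81, ABS91], which we recall. For $A\in\mathcal B_Z$, consider the function
$$y\mapsto\prod_{i=m}^{j-1}\Big(\sum_{v\in A}y_v-i\Big)$$
on $\{0,1\}^Z$. It is non-zero at the indicator vector of $A$ and vanishes at those of the other members of $\mathcal B_Z$. So these functions are linearly independent. They lie in the span of the multilinear monomials of degree at most $j-m$, and (3) follows.

For $A\in\mathcal G$ and $Z\supset A$, the event that $G=A$ and $G\cup W=Z$ has probability $|\mathcal G|^{-1}q^{|Z|-j}(1-q)^{n-|Z|}$. Hence
$$\mathbb P\big(G\in\mathcal B_{G\cup W}\big)=\frac{\mathbb E|\mathcal B_W|}{q^j|\mathcal G|}\le\frac1{|\mathcal G|}\sum_{i=0}^{j-m}\binom niq^{i-j}\le\frac1{\mu(\mathcal G)}\sum_{i=0}^{j-m}2^{i-j}\le\frac{2^{1-m}}{\mu(\mathcal G)}.$$
Here we used (3), the identity $\mathbb E\binom{|W|}i=\binom niq^i$, and the bound $\binom ni\le(q/2)^{j-i}\binom nj$ given by (1). ∎

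**Proposition 6.** *Let $m\ge1$ and $k<n$ be integers, put $q=1/(10s^2m)$, and suppose that $k/(n-k)\le q/2$. For $i\in[s]$, let $k_i\le k$ and let $\mathcal G_i\subset\binom{[n]}{k_i}$ satisfy*
$$\mu(\mathcal G_i)\ge4s\,2^{-m}\quad\text{and}\quad|\mathcal G_i(x)|\le q|\mathcal G_i|\ \text{ for all }x\in[n].$$
*Then, for every $U\subset[n]$ with $|U|\le sm$, there are pairwise disjoint sets $G_1'\in\mathcal G_1,\dots,G_s'\in\mathcal G_s$ that avoid $U$.*

*Proof.* Color the elements of $[n]$ independently. An element receives each color $i\in[s]$ with probability $q$ and stays uncolored with probability $1-sq$. Let $W_i$ be the $i$-th color class. Choose $G_i\in\mathcal G_i$ uniformly, independently of each other and of the coloring, and put $Z_i=G_i\cup W_i$.

If there is $G_i'\in\mathcal G_i$ with $G'_i\subset Z_i$ and $|G_i'\cap G_i|<m$, select one by a rule that depends only on $(G_i,W_i)$, and put $P_i=G_i'\setminus W_i$. Otherwise put $P_i=\varnothing$. In both cases $|P_i|<m$. We bound the probabilities of three bad events.

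- *Some $G_i'$ does not exist.* By Lemma 5, this has probability at most $s\cdot\frac1{2s}=\frac12$.
- *Some $P_i$ meets $Z_l$ with $l\ne i$.* Condition on $(G_i,W_i)$, which determines $P_i$. An element of $P_i$ then lies in $W_l$ with probability $q/(1-q)\le2q$, and in $G_l$ with probability at most $q$. So this event has probability at most $3qms(s-1)$.
- *Some $Z_i$ meets $U$.* This has probability at most $2qs|U|\le2qms^2$.

The sum is less than $\frac12+5qms^2=1$, so there is an outcome in which none of these events occurs. In it, the sets $G_i'\subset Z_i$ avoid $U$. A common element of $G_i'$ and $G_l'$, where $i\neq l$, would lie in $P_i\cap Z_l$, in $P_l\cap Z_i$ or in $W_i\cap W_l$. All three sets are empty. ∎

## 5. Proof of Theorem 2

We deduce Theorem 2 from two statements. The first handles large uniformity and is proved in Section 6.

**Theorem 7.** *Let $n>k$, $r=n/k$ and $m=\lceil8st^2\ln r\rceil$. Suppose that $k\ge m+t$ and $r\ge2s^2m^3$. Then every $(s,t)$-free family $\mathcal F\subset\binom{[n]}k$ satisfies*
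$$|\mathcal F|\le\Big(1+\frac{3s^2m^3}r\Big)\phi(s,t)\binom{n-t}{k-t}.$$

The second is an explicit form of the Frankl–Füredi theorem and is proved in Section 7.

**Theorem 8.** *Let $k\ge2t+1$ and $B=k^{2t}(2^{3t}sk)^{t+1}$. Then every $(s,t)$-free family $\mathcal F\subset\binom{[n]}k$ satisfies*
$$|\mathcal F|\le\phi(s,t)\binom n{k-t}+B\binom n{k-t-1}.$$

*Proof of Theorem 2.* Define $r$ and $m$ as in Theorem 7, and note that $m\le9st^2\ln r$.

**Case 1: $k\ge m+t$.** We have $\ln r\le\frac9er^{1/9}$ and $(81/e)^3<2^{15}$. Since $r\ge2^{24}s^8t^9$, this gives
$$\frac{s^2m^3}r\le2^{15}s^5t^6r^{-2/3}\le\frac12.$$
Thus Theorem 7 applies and yields the required bound.

**Case 2: $k<m+t$.** Put $N=n^{1/(100t)}$, so that $N\ge2^ts\ge8$. Using $t^3\le4\cdot2^t$ and $\ln N\le N/2$, we get
$$k\le10st^2\ln n=1000st^3\ln N\le2000N^2\le N^6.$$
Hence $B=k^{3t+1}(2^{3t}s)^{t+1}\le N^{21t+9}$ and $kB^3\le N^{63t+33}\le n$. In other words, $B\le r^{1/3}$. By Theorem 8, (1) and (2),
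$$|\mathcal F|\le\Big(1+\frac{2B}r\Big)\phi(s,t)\binom n{k-t}\le\frac{1+2r^{-2/3}}{1-t/r}\,\phi(s,t)\binom{n-t}{k-t}.$$
The last fraction is at most $1+8t\,r^{-2/3}$, which completes the proof. ∎

## 6. Proof of Theorem 7

The two steps below follow [KN24, Sections 8.1 and 4.4], with Proposition 6 supplying the disjoint petals. Put
$$\tau=e^{1/(4st)},\qquad\varepsilon=r^{-2t},\qquad q=\frac1{10s^2m}.$$
The hypotheses give $r\ge8$, hence $m>100$ and $m\ge t$, and hence $r\ge31s^2m$. Consequently,
$$\frac k{n-k}\le\frac q3,\qquad\frac tr\le\frac1{8s},\qquad\tau^t\le1+\frac1{3s},\qquad\tau^m\ge\frac1\varepsilon,\qquad2^m\ge r^{2t+1}\ge\frac{8s}\varepsilon.\tag{4}$$

### 6.1. Approximation by small sets

Let $\mathcal S$ be the family of all sets $S$ with $|S|\le m$ for which some $\mathcal G\subset\mathcal F(S)$ satisfies
$$\mu(\mathcal G)\ge\varepsilon\quad\text{and}\quad\mu(\mathcal G(X))\le\tau^{|X|}\mu(\mathcal G)\ \text{ whenever }|X|\le t.\tag{5}$$

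**Lemma 9.** *The family $\mathcal S$ has the following properties.*

1. *$\mu(\mathcal F\setminus\mathcal F[\mathcal S])<\varepsilon$.*
2. *No $s$ members of $\mathcal S$, distinct or not, have a core of size at most $t-1$.*

*Proof.* Put $\mathcal R=\mathcal F\setminus\mathcal F[\mathcal S]$ and suppose that $\mu(\mathcal R)\ge\varepsilon$. Among the sets of size at most $k$, choose $S$ maximizing $\tau^{-|S|}\mu(\mathcal R(S))$. Comparison with the empty set gives $1\ge\mu(\mathcal R(S))\ge\tau^{|S|}\varepsilon$, so $|S|\le m$ by (4).

The family $\mathcal G=\mathcal R(S)$ satisfies (5). Indeed, for $X$ disjoint from $S$ this follows from the choice of $S$, and for other $X$ the family $\mathcal G(X)$ is empty. Thus $S\in\mathcal S$. But $S$ lies in a member of $\mathcal R$, a contradiction. This proves the first property.

Now suppose that $S_1,\dots,S_s\in\mathcal S$ have core $C$ with $|C|\le t-1$. Take $\mathcal G_i\subset\mathcal F(S_i)$ as in (5). Let $h=t-1-|C|$, choose $H\in\binom{[n]}h$ uniformly at random, and put
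$$\xi_i=\frac{\mu(\mathcal G_i(H))}{\mu(\mathcal G_i)}.$$
By (5), $\xi_i\le\tau^t$. With $j=k-|S_i|$, we have $\sum_H|\mathcal G_i(H)|=\binom jh|\mathcal G_i|$. So (2) gives
$$\mathbb E\,\xi_i=\frac{\binom nj\binom jh}{\binom nh\binom n{j-h}}=\frac{\binom{n-h}{j-h}}{\binom n{j-h}}\ge1-\frac tr.$$
By (4), the non-negative variable $\tau^t-\xi_i$ has mean less than $\frac1{2s}$. Markov's inequality gives $\mathbb P(\xi_i<\frac12)<\frac1s$. Hence we can fix $H$ such that $\xi_i\ge\frac12$ for all $i$. As $\mathcal G_i(H)$ is non-empty, $H$ is disjoint from every $S_i$.

We check that Proposition 6 applies to the families $\mathcal H_i=\mathcal G_i(H)$, whose uniformities $k-|S_i|-h$ are positive. First, $\mu(\mathcal H_i)\ge\varepsilon/2\ge4s\,2^{-m}$ by (4). Second, since $h+1\le t$, condition (5) gives $\mu(\mathcal H_i(x))\le\tau^t\mu(\mathcal G_i)\le3\mu(\mathcal H_i)$ for every $x$. By (1) and (4),
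$$|\mathcal H_i(x)|\le\frac{3k}{n-k}|\mathcal H_i|\le q|\mathcal H_i|.$$

We obtain pairwise disjoint sets $G_i\in\mathcal H_i$ that avoid $S_1\cup\dots\cup S_s$. The sets $S_i\cup H\cup G_i$ belong to $\mathcal F$ and form a sunflower with core $C\cup H$ of size $t-1$, a contradiction. ∎

### 6.2. Simplification

**Lemma 10.** *Put $\delta=s^2m^3/r\le\frac12$. Then $|\mathcal F[\mathcal S]|\le(1+2\delta)\,\phi(s,t)\binom{n-t}{k-t}$.*

*Proof.* Consider the kernels of $\mathcal S$, with $a=m$. By Lemma 9 and Observation 3(1), no $s$ kernels have a core of size at most $t-1$. In particular, every kernel has size between $t$ and $m$. Let $\mathcal M_j$ be the family of inclusion-minimal kernels of size $j$. Every member of $\mathcal F[\mathcal S]$ contains a minimal kernel.

A set $X$ with $|X|\le j$ lies in at most $(sm)^{j-|X|}$ members of $\mathcal M_j$. This is clear for $|X|=j$. If $|X|<j$ and $X$ lies in some member, then $X$ is not a kernel, by minimality. By Observation 3(2), every member containing $X$ then contains an element of $J(X)$. The bound follows by downward induction on $|X|$.

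Let $\mathcal I\subset\mathcal M_j$ be a maximal subfamily in which distinct sets share at most $t-1$ elements. Every member of $\mathcal M_j$ contains a $t$-subset of a member of $\mathcal I$, so
$$|\mathcal M_j|\le|\mathcal I|\binom jt(sm)^{j-t}\le|\mathcal I|\,(sm^2)^{j-t}.$$

A sunflower with $s$ petals in $\mathcal I$ would have a core of size at most $t-1$. So there is none, and $|\mathcal I|\le\phi(s,j)$. We also have the Erdős–Rado recursion $\phi(s,j)\le sj\,\phi(s,j-1)$. It holds because, in a $j$-uniform family without such a sunflower, the union of a maximal matching has fewer than $sj$ elements and meets every member. Hence $|\mathcal I|\le(sm)^{j-t}\phi(s,t)$, and
$$|\mathcal M_j|\le(s^2m^3)^{j-t}\phi(s,t).$$

Finally, $\binom{n-j}{k-j}\le r^{t-j}\binom{n-t}{k-t}$, so
$$|\mathcal F[\mathcal S]|\le\sum_{j=t}^m|\mathcal M_j|\binom{n-j}{k-j}\le\phi(s,t)\binom{n-t}{k-t}\sum_{i\ge0}\delta^i.$$
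The last sum is at most $1+2\delta$. ∎

*Proof of Theorem 7.* Since $k\ge2t$, we have $\binom nk\le(2r)^t\binom{n-t}{k-t}$. By Lemma 9,
$$|\mathcal F\setminus\mathcal F[\mathcal S]|\le\Big(\frac2r\Big)^t\binom{n-t}{k-t}\le\delta\binom{n-t}{k-t}.$$
Adding the bound of Lemma 10 proves the theorem. ∎

## 7. Proof of Theorem 8

In this section, kernels and the sets $J(X)$ refer to $\mathcal F$, with $a=k$. By Observation 3(1), no $s$ kernels have a core of size $t-1$. In particular, no set of size $t-1$ is a kernel.

### 7.1. Closures and centers

Fix $F\in\mathcal F$. Call $Z\subset F$ *closed* if $J(X)\cap F\subset Z$ for every non-kernel $X\subset Z$. The set $F$ is closed, and intersections of closed sets are closed.

Every closed set $Z$ is a kernel. Otherwise $J(Z)\cap F$ would be non-empty, contained in $Z$ and disjoint from $Z$. Therefore
$$\text{no closed set has size }t-1.\tag{6}$$

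Let $\operatorname{cl}(Y)$ be the smallest closed set containing $Y\subset F$. It is obtained from $Y$ by adding elements one at a time, each taken from $J(X)\cap F$ for some non-kernel $X$ inside the current set. We call $F$ *ordinary* if
$$|\operatorname{cl}(Y)|\le|Y|+t\quad\text{for all }Y\subset F\text{ with }|Y|\le2t.\tag{7}$$
A *center* of $F$ is a $t$-set $T\subset F$ such that $T\cup X$ is a kernel for every $X\subset F\setminus T$ with $|X|\le t-1$.

**Lemma 11.** *Every ordinary $F\in\mathcal F$ has a center.*

*Proof.* Call $D\subset F$ *independent* if $x\notin\operatorname{cl}(D\setminus\{x\})$ for all $x\in D$. Subsets of independent sets are independent. We first show that
$$|\operatorname{cl}(D)\setminus D|\ge t\quad\text{for every independent }t\text{-set }D.\tag{8}$$
For $x\in D$, put $A_x=\operatorname{cl}(D\setminus\{x\})\setminus D$, which is a subset of $\operatorname{cl}(D)\setminus D$. For non-empty $I\subset D$, the closed set $\bigcap_{x\in I}\operatorname{cl}(D\setminus\{x\})$ has size $t-|I|+\big|\bigcap_{x\in I}A_x\big|$. By (6), $\big|\bigcap_{x\in I}A_x\big|\ne|I|-1$. Now Lemma 4 gives (8).

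Take any $2t$-subset of $F$, and a minimal subset of it with the same closure. The latter is independent, and it has at least $t$ elements by (7). So there is an independent $t$-set $D$. Put $T=\operatorname{cl}(D)\setminus D$. By (7) and (8), $|T|=t$. We claim that $T$ is a center.

Let $X\subset F\setminus T$ with $|X|\le t-1$. Since $k\ge2t+1$, there is a set $Y$ with
$$D\cup X\subset Y\subset F\setminus T\quad\text{and}\quad t+1\le|Y|\le2t.$$
The closure of $Y$ contains $Y\cup T$, so it equals $Y\cup T$ by (7). The set $Y$ is independent, since otherwise some $Y\setminus\{x\}$ would have the same closure and would violate (7).

For any $t$-set $D'\subset Y$, independence of $Y$ gives $\operatorname{cl}(D')\cap Y=D'$, and thus $\operatorname{cl}(D')\subset D'\cup T$. By (8), equality holds, so $D'\cup T$ is closed. As $|Y|\ge t+1$, the set $X$ is the intersection of the $t$-sets $D'$ with $X\subset D'\subset Y$. Hence $T\cup X$ is closed, and so it is a kernel. ∎

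### 7.2. Counting

*Proof of Theorem 8.* Suppose first that $F$ is not ordinary, and let $Y$ violate (7). Let $x_1,\dots,x_{t+1}$ be the first elements added in forming $\operatorname{cl}(Y)$, and put $E=F\setminus\{x_1,\dots,x_{t+1}\}$.

There are at most $\binom n{k-t-1}$ choices for $E$, and then at most $k^{2t}$ choices for $Y\subset E$. Each $x_i$ lies in $J(X)$ for some subset $X$ of $Y\cup\{x_1,\dots,x_{i-1}\}$, a set of size at most $3t$. The sets $J(X)$ do not depend on $F$, so there are at most $2^{3t}sk$ choices for $x_i$. Altogether, at most $B\binom n{k-t-1}$ members of $\mathcal F$ are not ordinary.

We count the ordinary members as in [FF87]. Fix a center $T(F)$ for each of them. For $E\in\binom{[n]}{k-t}$, put
$$\mathcal T_E=\{T(F):F\text{ is ordinary and }F\setminus T(F)=E\}.$$
Suppose that $T_1,\dots,T_s\in\mathcal T_E$ form a sunflower with core $C$. Then $|C|\le t-1$, and we may choose $X\subset E$ of size $t-1-|C|$. The sets $T_i\cup X$ are kernels and have core $C\cup X$ of size $t-1$, which is impossible.

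Hence $|\mathcal T_E|\le\phi(s,t)$ for every $E$, and at most $\phi(s,t)\binom n{k-t}$ members of $\mathcal F$ are ordinary. ∎

## 8. Conclusion

We have treated only the domain $\binom{[n]}k$. The further results of [KN24], on permutations and product domains, are not addressed here.

The condition $n\ge(2^ts)^{100t}$ is used once, to absorb the factor $B$ of Theorem 8. It would be interesting to know whether $n\ge\mathrm{poly}(s,t)\,k$ alone suffices for every $k\ge2t+1$. Proposition 6 does not involve sunflowers, and it may be useful in other Turán-type problems where $n$ is linear in $k$.
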